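\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Hom}{{\rm Hom}}

\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{$H$-colouring bipartite graphs by splitting lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engbers and Galvin showed that in a random weighted $H$-colouring of a $d$-regular bipartite graph, the proportion of vertices of colour $k$ is concentrated within $O(1/\sqrt d)$ of an interval $[a^-(k),a^+(k)]$ that depends only on $H$ and the weights.

We give a short elementary proof. By repeatedly splitting lists of colours we partition the $H$-colourings into product sets. Inside each part the vertices are coloured independently, and Hoeffding's inequality applies. We use no entropy, no generalized H\"older inequality, no comparison with $K_{d,d}$ and no perturbation of the weights.

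The proof reduces the error from $O(1/\sqrt d)$ to $O((\log d)/d)$, which is best possible apart from the logarithm. It also covers the nearly regular graphs treated by Engbers and Galvin.
\end{abstract}

\section{Introduction and statement of results} \label{sec-intro}

Let $G$ be a finite simple graph on $N$ vertices, and let $H$ be a finite graph, with loops allowed, that has at least one edge. An {\em $H$-colouring} of $G$ is a map $f:V(G)\to V(H)$ sending edges to edges, and $\Hom(G,H)$ is the set of all such maps. Given positive weights $\Lambda=\{\lambda_i:i\in V(H)\}$, put $w(f)=\prod_v\lambda_{f(v)}$ and
$$
p_\Lambda(f)=\frac{w(f)}{Z}, \qquad \mbox{where} \quad Z=\sum_{f\in\Hom(G,H)}w(f).
$$
This distribution on $\Hom(G,H)$ is known in statistical physics as a hard-constraint spin model. Uniform proper colourings and the hard-core model are special cases. We are concerned with the proportion $s(k,f)=|f^{-1}(k)|/N$ of vertices that receive colour $k$, and with its expectation $\bar p_\Lambda(k)$.

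For $A\subseteq V(H)$ put $w(A)=\sum_{i\in A}\lambda_i$. Scaling the weights does not affect $p_\Lambda$, so we assume that $w(V(H))=1$. Write $A\sim B$ if every colour in $A$ is adjacent to every colour in $B$. Let $\eta$ be the largest value of $w(A)w(B)$ among such pairs, and let $\cM$ be the set of pairs $A \sim B$ that attain it. For non-empty $A$ put $\pi_k(A)=\lambda_k\mathbf 1_{\{k\in A\}}/w(A)$, and set
$$
a^-(k)=\min_{(A,B)\in\cM}\frac{\pi_k(A)+\pi_k(B)}2, \qquad
a^+(k)=\max_{(A,B)\in\cM}\frac{\pi_k(A)+\pi_k(B)}2 .
$$
Let $I_k(\varepsilon)$ be the set of points of $[0,1]$ at distance more than $\varepsilon$ from $[a^-(k),a^+(k)]$. Throughout, a {\em constant} may depend on $H$ and $\Lambda$ but on nothing else, and regular graphs have degree at least $1$.

\medskip

Our subject is the main theorem of Engbers and Galvin \cite[Theorem 1.2]{EG}, which extends a theorem of Kahn \cite{Kahn} on the hard-core model.

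\begin{thm} \label{thm-EG}
Fix $H$ and $\Lambda$. There are constants $c_1,\ldots,c_4>0$ such that, whenever $G$ is $d$-regular and bipartite and $k\in V(H)$,
$$
p_\Lambda\big(s(k,f)\in I_k(\varepsilon)\big)\le c_2\varepsilon^{-1}2^{-c_3\varepsilon^2N}
\qquad\mbox{for all } \varepsilon\ge c_1/\sqrt d,
$$
and $\bar p_\Lambda(k)$ is within $c_4\max\{1/\sqrt d,\sqrt{(\log N)/N}\}$ of $[a^-(k),a^+(k)]$.
\end{thm}

The proof in \cite{EG} has two parts. The first is the inequality of Galvin and Tetali \cite{GT}, which bounds $Z$ in terms of the partition function of $K_{d,d}$. The second perturbs $\lambda_k$, follows the resulting change in $\eta$ and $\cM$, and tunes the perturbation to $\varepsilon$. The first part was originally done with entropy. The simplest treatment of it that we know is that of Lubetzky and Zhao \cite{LZ} (see also \cite[Section 3]{Zhao}), who deduce it from Finner's generalized H\"older inequality \cite{Finner}.

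We dispense with both parts, and obtain a stronger conclusion.

\begin{thm} \label{thm-main}
Fix $H$ and $\Lambda$. There are constants $c,C>0$ with the following property. Let $G$ be $d$-regular and bipartite, let $k\in V(H)$, and put $\delta=\ln(d+1)/d$. Then
\begin{equation} \label{tail}
p_\Lambda\big(s(k,f)\in I_k(\varepsilon)\big)\le 3e^{-c\varepsilon^2N}
\qquad\mbox{for all } \varepsilon\ge C\delta,
\end{equation}
and
\begin{equation} \label{mean}
a^-(k)-C\delta\le\bar p_\Lambda(k)\le a^+(k)+C\delta.
\end{equation}
\end{thm}

This contains Theorem \ref{thm-EG}, because $\delta\le1/\sqrt d$ and $I_k(\varepsilon)$ is empty for $\varepsilon\ge1$. The following example shows that the error in (\ref{mean}) cannot be made $o(1/d)$.

\medskip

\noindent{\bf Example} (Uniform independent sets) Here $a^-=a^+=1/4$ for the colour that marks the independent set. Take two copies of $K_{d,d}$, with classes $X_1,Y_1$ and $X_2,Y_2$, and replace edges $x_1y_1$ and $x_2y_2$ by $x_1y_2$ and $x_2y_1$. All but $O(2^d)$ independent sets lie in exactly one of $X_1\cup X_2$, $Y_1\cup Y_2$, $X_1\cup Y_2$ and $X_2\cup Y_1$. The first two each contain $4^d$ independent sets, of mean size $d$. The last two each contain $\frac34 4^d$, of mean size $d-\frac13$. The expected proportion of occupied vertices is therefore $1/4-(1+o(1))/(28d)$.

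\medskip

Engbers and Galvin also allow $G$ to be only nearly regular. For bipartite $G$ with classes $\cE$ and $\cO$, where $|\cO|\ge|\cE|$, and for real $d>0$, they define
$$
h=\frac1d+\frac{|\{u\in\cE:d(u)<d\}|}N+\frac{|\cO|-|\cE|}N+\frac1{dN}\sum_{v\in\cO}\max\{d(v)-d,0\},
$$
where $d(v)$ is the degree of $v$. They show \cite[Theorem 1.6]{EG} that Theorem \ref{thm-EG} holds with $\sqrt h$ in place of $1/\sqrt d$. Our argument gives this too.

\begin{thm} \label{thm-irregular}
The conclusions of Theorem \ref{thm-main} hold for every bipartite $G$ and every real $d>0$, with $\delta=h+\ln(d+1)/d$.
\end{thm}

This implies their statement, since $\delta\le2\sqrt h$ when $h\le1$, and there is nothing to prove when $h>1$.

\medskip

The proofs rest on a partition of $\Hom(G,H)$. A {\em box} is a set of maps of the form $S=\prod_{v\in V(G)}S_v$, where the {\em lists} $S_v\subseteq V(H)$ are non-empty. Its weight is $w(S)=\sum_{f\in S}w(f)=\prod_vw(S_v)$. An edge $uv$ is a {\em conflict} of $S$ if $S_u\not\sim S_v$, so $S\subseteq\Hom(G,H)$ exactly when $S$ has no conflicts. For regular $G$ such a box has weight at most $\eta^{N/2}$, with equality only if $(S_u,S_v)\in\cM$ for every edge $uv$.

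\begin{thm} \label{thm-partition}
Fix $H$ and $\Lambda$. There are constants $0<\gamma<1$ and $K>0$ such that for every $d$-regular graph $G$, bipartite or not, $\Hom(G,H)$ has a partition $\cP$ into boxes with
$$
\sum_{S\in\cP}\left(\frac{w(S)}{\eta^{N/2}}\right)^{1-\gamma}\le(d+1)^{KN/d}.
$$
\end{thm}

Because the exponent is less than $1$, the light boxes carry little weight in total. So for bipartite $G$ a random $H$-colouring usually lies in a box where nearly every edge carries a pair from $\cM$, and inside that box the colours are independent. We average over the boxes instead of taking a union bound over them, and this is why no square root appears.

Theorem \ref{thm-partition} is proved in Section \ref{sec-partition} and Theorem \ref{thm-main} in Section \ref{sec-main}. Section \ref{sec-irregular} gives the changes needed for Theorem \ref{thm-irregular}. The weights stay fixed throughout, so uniform colourings can be treated without passing to a weighted model, a step that the method of \cite{EG} requires.

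Several ideas are borrowed. The splitting rule is a list version of the maximum-degree algorithm of Kleitman and Winston \cite{KW}, which underlies the container method (see also Sapozhenko \cite{Sap}). Controlling a branching procedure by a potential is standard in the analysis of algorithms \cite{FGK}. Approximate decompositions of Gibbs measures into product measures appear in work of Eldan and Gross \cite{ElG} and of Austin \cite{Austin}. Edges that carry a pair from $\cM$ play the role of the ideal edges of \cite{EGtori}. What we have not seen elsewhere is the truncated weight (\ref{R}) below. It lets the splitting continue until no conflict is left, so that the result is an exact partition into product sets.

\section{Proof of Theorem \ref{thm-partition}} \label{sec-partition}

Put
$$
q=|V(H)|, \qquad \gamma=\tfrac14\min_i\lambda_i^2, \qquad \kappa=(d+1)^{q/(\gamma d)}.
$$
Since $\kappa\ge2^{4/d}\ge1+1/d$, we have
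\begin{equation} \label{kappa}
\kappa^{-1}+\kappa^{-\gamma d/q}\le\frac d{d+1}+\frac1{d+1}=1.
\end{equation}

Define the {\em truncated weight} of a box $S$ by
\begin{equation} \label{R}
R(S)=\prod_{uv\in E(G)}\min\left\{1,\frac{w(S_u)w(S_v)}\eta\right\}^{1/d}.
\end{equation}
The truncation at $1$ can matter only at conflicts. In particular $R(S)=w(S)/\eta^{N/2}$ if $S$ has none. For boxes $T\subseteq S$ we have two properties.
\begin{enumerate}
\item[(a)] $R(T)\le R(S)\le1$.
\item[(b)] If every vertex lies on fewer than $\gamma d$ conflicts of $S$, then
$$
\frac{R(T)}{R(S)}\le\left(\frac{w(T)}{w(S)}\right)^{1-\gamma}.
$$
\end{enumerate}
The first is clear. For the second put $r_v=w(T_v)/w(S_v)\le1$. A conflict of $S$ contributes a factor of at most $1$ to $R(T)/R(S)$, and any other edge $uv$ contributes exactly $(r_ur_v)^{1/d}$. Each vertex lies on at least $(1-\gamma)d$ edges of the latter kind, so the ratio is at most $\prod_vr_v^{1-\gamma}$.

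\medskip

Now write $\|S\|=\sum_v|S_v|$, and give $S$ the {\em potential}
$$
\Phi(S)=\kappa^{\|S\|}R(S)^{1-\gamma}.
$$
The empty set is given weight and potential $0$. We show that a box with a conflict can be split without increasing the total potential.

Let $u$ be a vertex lying on the greatest number, $m\ge1$, of conflicts of $S$. By the pigeonhole principle there is $i\in S_u$ such that $\{i\}\not\sim S_v$ for at least $m/q$ neighbours $v$ of $u$. Set
\begin{align*}
S'&=\{f\in S:f(u)\ne i\},\\
S''&=\{f\in S:f(u)=i \mbox{ and $f(v)$ is adjacent to $i$ whenever } uv\in E(G)\}.
\end{align*}
These sets are disjoint, each is a box or is empty, and together they contain every $H$-colouring in $S$. Passing to $S'$ deletes one list entry, and passing to $S''$ deletes at least $m/q$. We claim that
\begin{equation} \label{split}
\Phi(S')+\Phi(S'')\le\Phi(S).
\end{equation}

If $m\ge\gamma d$, this is immediate from (a) and (\ref{kappa}).

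If $m<\gamma d$, put $x=w(S')/w(S)$ and $y=w(S'')/w(S)$. Choose a neighbour $v$ of $u$ and $j\in S_v$ with $ij\notin E(H)$. The maps in $S$ with $f(u)=i$ and $f(v)=j$ lie in neither $S'$ nor $S''$, and so $x+y\le1-\lambda_i\lambda_j\le1-4\gamma$. For $0\le z\le1$, Bernoulli's inequality gives $z^{(1-\gamma)^2}\le z^{1-2\gamma}\le z+2\gamma$. Hence by (b),
$$
\frac{\Phi(S')+\Phi(S'')}{\Phi(S)}\le x^{(1-\gamma)^2}+y^{(1-\gamma)^2}\le x+y+4\gamma\le1,
$$
which proves (\ref{split}).

\medskip

Start with the box in which every list is $V(H)$. Its potential is at most $\kappa^{qN}$. While some box $S$ has a conflict, replace it by $S'$ and $S''$, discarding empty sets. The lists shrink at each split, so the process stops, and it leaves a partition $\cP$ of $\Hom(G,H)$ into boxes without conflicts. By (\ref{split}),
\begin{equation} \label{sum}
\sum_{S\in\cP}R(S)^{1-\gamma}\le\sum_{S\in\cP}\Phi(S)\le\kappa^{qN}.
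\end{equation}
This is Theorem \ref{thm-partition}, with $K=q^2/\gamma$.

\section{Proof of Theorem \ref{thm-main}} \label{sec-main}

We use Hoeffding's inequality \cite{Hoeffding}: if $X$ is the average of $N$ independent random variables with values in $[0,1]$, then $\Pr(|X-E(X)|\ge x)\le2e^{-2x^2N}$ for all $x>0$.

Let $\cP$ be the partition just constructed. For $S\in\cP$ call an edge $uv$ {\em bad} if $(S_u,S_v)\notin\cM$, and let $b(S)$ be the proportion of edges that are bad. Choose $f$ according to $p_\Lambda$, and write $b$ for the value of $b(S)$ on the box containing $f$.

We first show that $b$ is usually small. As $H$ is finite, there is a constant $g>0$ such that $w(A)w(B)\le e^{-2g}\eta$ for all pairs $A\sim B$ outside $\cM$. There are $b(S)dN/2$ bad edges, so $R(S)\le e^{-gNb(S)}$. Colouring one class of $G$ from $A$ and the other from $B$, for some $(A,B)\in\cM$, shows that $Z\ge\eta^{N/2}$. With $t=\gamma g$ we therefore have
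$$
p_\Lambda(S)\le R(S)\le R(S)^{1-\gamma}e^{-tNb(S)}.
$$
By (\ref{sum}),
\begin{equation} \label{moment}
E\big(e^{tNb}\big)\le e^{tN\xi},
\end{equation}
where $\xi=K\delta/t$.

Next condition on $f\in S$. The colours of the vertices are then independent, and $v$ receives $k$ with probability $\pi_k(S_v)$. By regularity,
$$
E\big(s(k,f)\mid f\in S\big)=\frac1N\sum_v\pi_k(S_v)=\frac1{|E(G)|}\sum_{uv\in E(G)}\frac{\pi_k(S_u)+\pi_k(S_v)}2.
$$
Each term of the last sum lies in $[0,1]$, and lies in $[a^-(k),a^+(k)]$ unless $uv$ is bad. Thus
\begin{equation} \label{boxmean}
a^-(k)-b(S)\le E\big(s(k,f)\mid f\in S\big)\le a^+(k)+b(S).
\end{equation}

Jensen's inequality and (\ref{moment}) give $E(b)\le\xi$, so averaging (\ref{boxmean}) proves (\ref{mean}). For (\ref{tail}) we may assume that $4\xi\le\varepsilon\le1$. By (\ref{moment}) and Markov's inequality, $b>\varepsilon/2$ with probability at most $e^{-t\varepsilon N/4}$. In a box with $b(S)\le\varepsilon/2$, (\ref{boxmean}) shows that $s(k,f)$ can lie in $I_k(\varepsilon)$ only if it differs from its conditional mean by more than $\varepsilon/2$. Applying Hoeffding's inequality in each such box, we get
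$$
p_\Lambda\big(s(k,f)\in I_k(\varepsilon)\big)\le e^{-t\varepsilon N/4}+2e^{-\varepsilon^2N/2}.
$$
The theorem follows, with $c=\min\{t/4,1/2\}$ and $C=4\xi/\delta$.

\section{Proof of Theorem \ref{thm-irregular}} \label{sec-irregular}

If $d<1$ then $\delta>1$ and the conclusions are trivial for $C\ge1$, so assume that $d\ge1$. We replace the exponent $1/d$ in (\ref{R}) by an exponent $\alpha_{uv}$ that depends on the edge. Put
$$
\alpha_{uv}=\frac1{\max\{d,d(u),d(v)\}}, \qquad \sigma_v=1-\sum_{u:\,uv\in E(G)}\alpha_{uv}\ge0,
$$
and let $\sigma=\sum_v\sigma_v=N-2\sum_{uv}\alpha_{uv}$. For an edge with $u\in\cE$ and $v\in\cO$ we have
$$
\alpha_{uv}\ge\frac1{\max\{d,d(u)\}}-\left(\frac1d-\frac1{\max\{d,d(v)\}}\right).
$$
Summing over the edges gives
$$
\sum_{uv}\alpha_{uv}\ge|\cE|-|\{u\in\cE:d(u)<d\}|-\frac1d\sum_{v\in\cO}\max\{d(v)-d,0\},
$$
and so $\sigma\le2hN$.

Now define
$$
R(S)=\prod_{uv\in E(G)}\min\left\{1,\frac{w(S_u)w(S_v)}\eta\right\}^{\alpha_{uv}}\prod_vw(S_v)^{\sigma_v}.
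$$
Property (a) still holds. So does (b): after the factors coming from conflicts are dropped, $r_v$ has exponent $1-\sum\alpha_{uv}$, the sum being over the conflicts at $v$, and this is at least $1-\gamma$ because $\alpha_{uv}\le1/d$. The proof of (\ref{sum}) used only (a), (b) and (\ref{kappa}), so there is again a partition $\cP$ of $\Hom(G,H)$ into boxes satisfying (\ref{sum}).

For $S\in\cP$ put
$$
b(S)=\frac1N\Big(\sigma+2\sum_{uv\ {\rm bad}}\alpha_{uv}\Big).
$$
Since $S$ has no conflicts,
$$
w(S)\eta^{-(N-\sigma)/2}=R(S)\le e^{-g(Nb(S)-\sigma)}.
$$
For $(A,B)\in\cM$, both $w(A)^{|\cE|}w(B)^{|\cO|}$ and $w(B)^{|\cE|}w(A)^{|\cO|}$ are lower bounds on $Z$. Their product is $\eta^N$, so once more $Z\ge\eta^{N/2}$. It follows that
$$
p_\Lambda(S)\le\eta^{-\sigma/2}R(S)\le\big(e^t\eta^{-1/2}\big)^\sigma R(S)^{1-\gamma}e^{-tNb(S)}.
$$
Together with (\ref{sum}) and $\sigma\le2hN$, this gives (\ref{moment}) with $\xi$ a constant multiple of $\delta$.

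Finally,
$$
E\big(s(k,f)\mid f\in S\big)=\sum_{uv\in E(G)}\frac{2\alpha_{uv}}N\cdot\frac{\pi_k(S_u)+\pi_k(S_v)}2+\sum_v\frac{\sigma_v}N\,\pi_k(S_v).
$$
This is a convex combination of numbers in $[0,1]$, and those outside $[a^-(k),a^+(k)]$ have total coefficient at most $b(S)$. Hence (\ref{boxmean}) holds. The last paragraph of Section \ref{sec-main} uses only (\ref{moment}), (\ref{boxmean}) and independence within boxes, so it completes the proof.

\end{document}
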